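\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[numbers]{natbib}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fin}{\hfill{$\Box$}}

\title{Exact minimax inference for concave distribution functions under Gaussian and other supersmooth measurement errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-negative variable $X$ is observed with additive independent noise. We determine how well its distribution function can be estimated, and its concavity tested, when the noise is supersmooth. Under Gaussian noise, the minimax sup-norm risk over concave distribution functions with a bounded density is of order $(\log n)^{-3/4}$, against $(\log n)^{-1/2}$ without concavity. We obtain the exact asymptotic constants for this risk, for the $L^1$-risk of the density, and for the separation distance in testing concavity. The first constant is unchanged when the noise variance is unknown. A concave estimator with no bandwidth attains the optimal rate for every supersmooth order, and converges at least at rate $(\log n)^{-1/2}$ whatever the noise distribution. The proofs show that the data reveal the characteristic function of $\pm\sqrt X$ up to a sharp frequency. The same principle shows that the classical pointwise rate $(\log n)^{-s/2}$ of Gaussian density deconvolution becomes $(\log n)^{-3s/4}$ once $X$ is known to be non-negative, and it gives the exact constant.
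\end{abstract}

\section{Introduction}\label{sec: intro}

Shape constraints replace smoothness assumptions by qualitative information on the distribution of interest; see \cite{GJ} for an overview. The oldest example is a decreasing density on $[0,\infty)$, that is, a concave distribution function \cite{grenander}. A basic question is how much such information is worth. For direct observations it was answered by Kiefer and Wolfowitz \cite{KW}: the empirical distribution function remains asymptotically minimax under concavity, so nothing is gained at first order.

We ask the same question when one observes $Y=X+\varepsilon$, where $X\geq0$ has distribution function $F$ and $\varepsilon$ is an independent error. Jongbloed and van der Meulen \cite{JM} estimate a concave $F$ when $\varepsilon$ has a bounded decreasing density on $\R^+$. Benjrada, Durot and Lando \cite{BDL} estimate $F$ by the least concave majorant of a kernel deconvolution estimator, and they test concavity through the sup-distance between the two. Their limit theory rests on \cite{ST} and requires the characteristic function of $\varepsilon$ to decay more slowly than $|t|^{-1/2}$. The multiscale tests of \cite{SMD} allow faster polynomial decay. The distribution theory in these papers leaves out Gaussian errors.

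For Gaussian errors, the reference results are those of Carroll and Hall \cite{CH} and Fan \cite{Fan}. On the real line, a density with $s$ bounded derivatives can be estimated at a point at rate $(\log n)^{-s/2}$ and no faster. See \cite{DR} for distribution functions and \cite{Efro,BT} for sharp constants. These results suggest the rate $(\log n)^{-1/2}$ for a distribution function with a bounded density, concave or not.

We show that the true rate is faster, and we find the exact constants. Suppose that $\varepsilon\sim N(0,\sigma^2)$, consider the concave $F$ whose density is bounded by $A$, and put
\[
r_n=\sqrt{A\sigma/\kappa}\;(\log n)^{-3/4},
\]
where $\kappa$ is the absolute constant of Lemma \ref{lem: kappa}. Up to a factor $1+o(1)$, the minimax sup-norm risk for $F$, the minimax $L^1$-risk for its density on a bounded interval, and the smallest detectable distance between a distribution function and its least concave majorant are respectively
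\[
\frac{\beta_*}{2}\,r_n,\qquad \frac{\pi}{2}\,r_n\qquad\text{and}\qquad 2\pi\, r_n .
\]
Here $\beta_*=0.2801\dots$ is Bernstein's constant. More generally, if the characteristic function of $\varepsilon$ decays like $\exp(-|t|^\alpha)$, concavity improves the minimax rate exactly when $\alpha>1$.

The reason is as follows. Since $X\ge0$, its Laplace transform is analytic and bounded in a half-plane, so information at low frequencies extends to higher ones. We identify the exact reach of this extension. The data reveal $\E\cos(u\sqrt X)$ for $|u|<2\sqrt{c_n}$, where $c_n$ depends only on $n$ and on the noise, while faster oscillations can be hidden. Thus the resolution at a point $x$ is $\sqrt{x/c_n}$. Concavity offsets the loss of resolution for large $x$, because it forces $\sqrt X$ to have a bounded density. The constants then come from classical extremal problems for band-limited functions.

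The closest earlier results are of two kinds. When $X$ has \emph{compact} support, polynomial extrapolation and moment methods improve on the classical rates \cite{Meister,WY}. These methods need control of both tails, and a concave $F$ may have no moment at all. For one-sided constraints with Gaussian noise, the scale $(\log n)^{-3/2}$ appears in the estimation of a minimum effect \cite{CDRV} and in a lower bound for testing an orthant \cite{BCG}. This is the scale $1/c_n$ that our formula suggests at the end point of the support. We borrow a Chebyshev polynomial device from \cite{CDRV} to treat an unknown variance. The link between minimax estimation and optimal recovery is developed in \cite{Donoho}, and Bernstein's constant occurs in a different minimax problem in \cite{CL}. To our knowledge, neither the exponent $3/4$ nor the sharp frequency has been obtained before.

Two further consequences may be of independent interest:
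\begin{enumerate}
\item a concave $F$ with a bounded density can be estimated at rate $(\log n)^{-1/2}$ under \emph{every} error distribution, even one whose characteristic function has compact support, and this rate cannot be improved (Theorems \ref{theo: universal} and \ref{theo: rates});
\item with no shape constraint, non-negativity of $X$ changes the rate of \cite{CH,Fan} at every fixed $x>0$ into $(\log n)^{-3s/4}$ (Theorem \ref{theo: smooth}).
\end{enumerate}
The constant $\kappa$ is characterized by an obstacle problem, and we have no closed form for it. We make no optimality claim for ordinary smooth errors.

Section \ref{sec: context} gives the model and the assumptions. Estimation is studied in Section \ref{sec: estim}, testing in Section \ref{sec: test}, and smooth densities in Section \ref{sec: smooth}. Appendix \ref{sec: general} states the two general theorems behind all the results. Appendices \ref{sec: proofkappa} to \ref{sec: proofgeneral} contain the proofs.

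\section{Context}\label{sec: context}

\subsection{Notations}

Let $\R^+=[0,\infty)$ and $\HH=\{z\in\mathbb C:\re z>0\}$. Convolution is written $\star$. We put $L=\log n$.

The set of distribution functions of laws on $\R^+$ is $\mathcal P$. Those that are concave on $\R^+$ form $\mathcal C$, those with a density bounded by $A$ form $\mathcal B_A$, and $\mathcal C_A=\mathcal C\cap\mathcal B_A$. The least concave majorant of $F$ on $\R^+$ is $\mathcal MF$.

We write $\mathcal LF(z)=\int e^{-zx}dF(x)$ and $\widehat u(t)=\int e^{-itx}u(x)dx$. The \emph{spectrum} of $u$ is the support of $\widehat u$. A function is \emph{of type} $\Omega$ if it is entire of exponential type at most $\Omega$. If it grows at most polynomially on $\R$, its spectrum then lies in $[-\Omega,\Omega]$. We denote by $\mathcal U$ the set of real Schwartz functions whose spectrum is compact and disjoint from $[-1,1]$.

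The letter $C$ denotes positive constants that do not depend on $n$ and may change from line to line.

\subsection{Model, objective and basic criterion}\label{sec: model}

We observe $n$ independent copies of $Y=X+\varepsilon$, where $X$ has distribution function $F\in\mathcal P$ and is independent of $\varepsilon$. The law $P_\varepsilon$ of $\varepsilon$ has characteristic function $\varphi_\varepsilon$ and is known, except in Section \ref{sec: unknown}. Let $G_F=F\star P_\varepsilon$, and let $\mathbb G_n$ be the empirical distribution function of the sample. For $\mathcal F\subset\mathcal P$, the minimax risk is
\[
\mathcal R_n(\mathcal F)=\inf_{F_n}\sup_{F\in\mathcal F}\E_F\|F_n-F\|_\infty,
\]
where the infimum is over all estimators.

All our procedures use the distance
\begin{equation}\label{eq: d}
d(G_1,G_2)^2=\|G_1-G_2\|_\infty^2+\int_\R|\mathcal L(G_1-G_2)(it)|^2\frac{dt}{\pi(1+t^2)} .
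\end{equation}
When $\varepsilon\sim N(0,\sigma^2)$, the left tail of the sample carries extra information. In that case we add to the right-hand side the area integral
\begin{equation}\label{eq: dG}
\int_\HH|\mathcal L(G_1-G_2)(z)|^2e^{-2\sigma^2(\re z)^2}\frac{2\,d^2z}{\pi(1+|z|^2)^2}.
\end{equation}
Put $D_n(F)=d(\mathbb G_n,G_F)$. Each term of $D_n(F)^2$ has expectation at most $1/n$ under $F$. For the first term this follows from the bound $\PP_F(\|\mathbb G_n-G_F\|_\infty>x)\le2e^{-2nx^2}$ of \cite{Massart}. For the other two, the weights are probability densities, and $\E e^{-2aY}\le e^{2\sigma^2a^2}$ for $a\geq 0$ in the Gaussian case. Hence
\begin{equation}\label{eq: markov}
\sup_{F\in\mathcal P}\PP_F\big(nD_n(F)^2\ge x\big)\le 3/x\qquad\text{for all } n\geq 1 \text{ and } x>0 .
\end{equation}
Since $D_n$ is continuous for the total variation distance, the optimizations below can be run over countable dense subsets, which ensures measurability.

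\subsection{Assumptions and the capacity of the noise}\label{sec: assumptions}

Most of our upper bounds need no assumption on $\varepsilon$. Optimal rates are obtained under the following one.\\

\noindent{\bf Assumption S.}
{\it $\E|\varepsilon|^\rho<\infty$ for some $\rho>0$. Moreover, either $\varphi_\varepsilon$ has no zero and $-\log|\varphi_\varepsilon(t)|\asymp|t|^\alpha$ as $|t|\to\infty$ for some $\alpha\in(0,\infty)$, or $\varphi_\varepsilon$ has compact support, in which case we put $\alpha=\infty$.}\\

Exact constants are obtained under either of the next two.\\

\noindent{\bf Assumption G.} {\it $\varepsilon\sim N(0,\sigma^2)$ with $\sigma>0$.}\\

\noindent{\bf Assumption H.}
{\it There are $\alpha>1$, $\sigma>0$ and an integer $m\ge1$ such that:
\begin{enumerate}
\item $\varphi_\varepsilon$ has no zero and $-\log|\varphi_\varepsilon(t)|\sim|\sigma t|^\alpha$ as $|t|\to\infty$;
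\item $\varphi_\varepsilon$ is $C^m$ outside $0$, and $|t^j\varphi_\varepsilon^{(j)}(t)|e^{(1-\eta)|\sigma t|^\alpha}$ is bounded for all $0\le j\le m$ and $\eta>0$;
\item the density of $\varepsilon$ is at least $|y|^{-2m}$ for all $y$ near $-\infty$.
\end{enumerate}}
Assumption {\bf H} covers the symmetric stable laws of index $\alpha\in(1,2)$, and the convolution of a Gaussian and a Cauchy law.

The Gaussian case involves the following constant.

\begin{lemma}\label{lem: kappa}
Let $w$ be the least superharmonic majorant on $\HH$ of $q(z)=\frac12(1-|z|^2)_+$. Then $\kappa=\lim_{a\to+\infty}aw(a)$ exists, and $2/(3\pi)<\kappa\le1/2$.
\end{lemma}

We define the \emph{capacity} $c_n$ as follows. Under {\bf G},
\begin{equation}\label{eq: cG}
c_n=\kappa\,\sigma^{-1}(\log n)^{3/2}.
\end{equation}
For any other law, put $\underline\varphi(t)=\min_{|u|\le|t|}|\varphi_\varepsilon(u)|$ and let $c_n$, for $n\geq2$, be the unique positive solution of
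\begin{equation}\label{eq: c}
\frac1{2\pi}\int_\R\frac{\log^+\{n\,\underline\varphi(t)^2\}}{c_n+4t^2}\,dt=1 .
\end{equation}
Since $\underline\varphi\le1$ everywhere and $\underline\varphi\ge1/2$ near $0$, we always have $L/C\le c_n\le L^2$ for large $n$.

If {\bf S} or {\bf H} holds with $\alpha>1$, the numerator in \eqref{eq: c} vanishes for $|t|>CL^{1/\alpha}$ and its integral is of order $L^{1+1/\alpha}$. The term $4t^2$ is then negligible, so the solution is equivalent to $(2\pi)^{-1}\int\log^+(n\underline\varphi^2)$. This resembles Shannon's capacity formula, whence the name. In particular $c_n\asymp L^{1+1/\alpha}$, and under {\bf H},
\begin{equation}\label{eq: cH}
c_n\sim\frac{\alpha}{\pi(\alpha+1)\sigma}\,L\,(L/2)^{1/\alpha}.
\end{equation}
For Gaussian noise, \eqref{eq: c} would give \eqref{eq: cG} with $2/(3\pi)$ in place of $\kappa$. The difference is the contribution of the left tail.

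\section{Concave estimators}\label{sec: estim}

\subsection{Definition of the concave estimator and rates of convergence}

Let $\tilde F_n$ be an element of $\mathcal C$ with $D_n(\tilde F_n)\le\inf_{F\in\mathcal C}D_n(F)+1/n$. This is a convex minimization problem. It involves no bandwidth and no bound on the density.

\begin{theorem}\label{theo: universal}
For every error distribution and every $A>0$,
\[
\sup_{F\in\mathcal C_A}\E_F\|\tilde F_n-F\|_\infty\le(\pi+o(1))\sqrt{A/c_n}=O\big((\log n)^{-1/2}\big).
\]
\end{theorem}

The next theorem says when concavity changes the rate.

\begin{theorem}\label{theo: rates}
Under {\bf S}, for every $A>0$,
\[
\mathcal R_n(\mathcal B_A)\asymp(\log n)^{-1/\alpha},\qquad
\mathcal R_n(\mathcal C_A)\asymp
\begin{cases}(\log n)^{-1/\alpha}&\text{if }\alpha\le1,\\ (\log n)^{-\frac12-\frac1{2\alpha}}&\text{if }1<\alpha\le\infty,\end{cases}
\]
and $\tilde F_n$ attains the second rate.
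\end{theorem}

For $\alpha=\infty$, no estimator is uniformly consistent on $\mathcal B_A$, while the rate on $\mathcal C_A$ is $(\log n)^{-1/2}$. The universal rate in Theorem \ref{theo: universal} is therefore the best possible.

\subsection{Exact minimax constants}

Bernstein's constant is
\[
\beta_*=\inf\Big\{\sup_{y\in\R}\big||y|-g(y)\big|:\ g\text{ of type }1\Big\}=0.2801\dots,
\]
see \cite{Lubinsky}. The main result of this section is the following.

\begin{theorem}\label{theo: exact}
Assume {\bf G} or {\bf H}, and let $A>0$ and $M>1/A$. Then, as $n\to\infty$,
\[
\mathcal R_n(\mathcal C_A)\sim\frac{\beta_*}2\sqrt{\frac A{c_n}}
\qquad\text{and}\qquad
\inf_{f_n}\sup_{F\in\mathcal C_A}\E_F\int_0^M|f_n-f|\sim\frac\pi2\sqrt{\frac A{c_n}},
\]
where $f$ is the density of $F$. The two upper bounds hold for every error distribution.
\end{theorem}

The first constant is attained by the midpoint of a band of concave distribution functions that fit the data. The same construction gives a confidence band, which narrows by itself where $F$ is smooth.

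\begin{corollary}\label{cor: band}
For every error distribution and $\gamma\in(0,1)$, consider the band between the lower and upper envelopes of $\{F'\in\mathcal C_A:nD_n(F')^2<3/\gamma\}$. For every $n$ and $F\in\mathcal C_A$, it contains $F$ with probability at least $1-\gamma$. Its maximal width is at most $(\beta_*+o(1))\sqrt{A/c_n}$. If $f$ is Lipschitz near $x>0$, its width at $x$ is $O_p(1/c_n)$.
\end{corollary}

\subsection{Unknown noise level}\label{sec: unknown}

A restriction on the support makes a Gaussian noise variance identifiable \cite{SvB}, but in other settings an unknown scale slows deconvolution down \cite{BM}. Here it does not even affect the constant.

\begin{theorem}\label{theo: unknown}
Let $A>0$ and $0<\sigma_-<\sigma_+$. There is an estimator $F_n$, depending only on the sample and on $(A,\sigma_-,\sigma_+)$, such that under {\bf G} with any $\sigma\in[\sigma_-,\sigma_+]$,
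\[
\sup_{F\in\mathcal C_A}\E_F\|F_n-F\|_\infty\sim\frac{\beta_*}2\sqrt{\frac{A\sigma}{\kappa}}\,(\log n)^{-3/4}.
\]
\end{theorem}

\section{The test of concavity}\label{sec: test}

\subsection{The test statistic and its calibration}

To test $F\in\mathcal C_A$ at level $\gamma\in(0,1)$, we use the critical region
\begin{equation}\label{eq: critical}
\Big\{T_n>\sqrt{3/\gamma}\Big\},\qquad\text{where }T_n=\sqrt n\inf_{F\in\mathcal C_A}D_n(F).
\end{equation}
To test $F\in\mathcal C$, we take the infimum over $\mathcal C$. By \eqref{eq: markov}, both tests have level at most $\gamma$ on their whole null hypothesis, for every $n$ and every error distribution. No bootstrap is needed.

\subsection{Asymptotic properties of the test}

As in \cite{BDL}, we measure the departure from concavity by $\|\mathcal MF-F\|_\infty$. For $b>0$ let
\[
\mathcal P_n(b)=\big\{F\in\mathcal P:\ \|\mathcal MF-F\|_\infty\ge b\sqrt{A/c_n}\big\}.
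\]
No regularity is required of these alternatives.

\begin{theorem}\label{theo: test}
\begin{enumerate}
\item For every error distribution and every $b>2\pi$, the power of the test \eqref{eq: critical} tends to one uniformly on $\mathcal P_n(b)$. The power of the test of $F\in\mathcal C$ tends to one uniformly on $\mathcal P_n(b)\cap\mathcal B_A$.
\item Assume {\bf G} or {\bf H}, and let $b<2\pi$. For any sequence of tests of level $\gamma$ on $\mathcal C_A$, the smallest power on $\mathcal P_n(b)$ is at most $\gamma+o(1)$.
\end{enumerate}
\end{theorem}

\subsection{About least favorable distributions}

In \cite{BDL} it is asked whether a uniform distribution is least favorable for calibration, and it is noted that its scale must matter. The region \eqref{eq: critical} does not need such a distribution. In the minimax sense, the uniform distribution on $[0,1/A]$ is least favorable: the lower bounds in Theorems \ref{theo: exact} and \ref{theo: test} are reached in arbitrarily small neighborhoods of it. Under {\bf G} its noise-to-signal ratio is $\sqrt{12}A\sigma$, so all three minimax quantities are proportional to the square root of that ratio.

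\section{Smooth densities of non-negative variables}\label{sec: smooth}

For an integer $s\ge1$ and $Q>0$, let $\mathcal W_{s,Q}$ be the set of probability densities on $\R^+$ whose derivative of order $s-1$ is $Q$-Lipschitz on $\R^+$. There is no shape or tail condition. Let $K_s=\frac4\pi\sum_{j\ge0}(-1)^{j(s+1)}(2j+1)^{-s-1}$ be Favard's constant.

\begin{theorem}\label{theo: smooth}
Assume {\bf G} or {\bf H}. For every $x_0>0$,
\[
\inf_{f_n}\sup_{f\in\mathcal W_{s,Q}}\E_f|f_n(x_0)-f(x_0)|\sim K_s\,Q\,(x_0/c_n)^{s/2}.
\]
Under {\bf G}, the right-hand side is $K_sQ(\sigma x_0/\kappa)^{s/2}(\log n)^{-3s/4}$.
\end{theorem}

\appendix

\section{The resolution of deconvolution on a half-line}\label{sec: general}

Put $\epsilon_n=n^{-1/2}\exp(L^{1/4})$. We say that $F_1,F_2\in\mathcal P$ are \emph{close} if $d(G_{F_1},G_{F_2})\le3\epsilon_n$. The first theorem describes what the data determine.

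\begin{theorem}\label{theo: seen}
Consider any error distribution. Fix $\eta\in(0,1)$ and put $\Omega=2\sqrt{(1-\eta)c_n}$. For all large $n$, all close $F_1,F_2$, and every even $\Psi$ of type $\Omega$ with $|\Psi(r)|\le B/(1+r^2)$ on $\R$,
\[
\Big|\int\Psi(\sqrt x)\,d(F_1-F_2)(x)\Big|\le B\exp(-\eta\sqrt{c_n}/5).
\]
\end{theorem}

Near $x_0$, the frequency $2\sqrt{c_n}$ in the variable $\sqrt x$ corresponds to the frequency $\sqrt{c_n/x_0}$ in the variable $x$. The second theorem shows that any fixed profile oscillating faster can be hidden.

\begin{theorem}\label{theo: hidden}
Fix $x_0>0$ and $u_0\in\mathcal U$. Assume either
\begin{enumerate}
\item[(a)] {\bf G} or {\bf H}, and $\omega=\sqrt{c_n/x_0}$; or
\item[(b)] {\bf S}, and $\omega=C_0\max\{L^{1/\alpha},L^{1/2+1/(2\alpha)}\}$ with $C_0$ large enough.
\end{enumerate}
Then there are real Schwartz functions $u_n$, supported in $\R^+$ and with zero integral, such that:
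\begin{enumerate}
\item every Schwartz seminorm of $u_n-u_0(\omega(\cdot-x_0))$ is $O(\omega^{-p})$ for every $p$;
\item if $f_{0n}$ and $f_{1n}=f_{0n}+a_nu_n$ are probability densities on $\R^+$, with $a_n$ bounded and $f_{0n}(x)\ge C^{-1}(1+x)^{-2}$, then the total variation distance between the two laws of $(Y_1,\dots,Y_n)$ tends to zero.
\end{enumerate}
\end{theorem}

\section{Proofs for Section \ref{sec: context}}\label{sec: proofkappa}

For a bounded even function $\ell\geq0$ on $\R$, let
\[
\mathcal S\ell(z)=\frac1\pi\int\frac{z\,\ell(t)}{z^2+t^2}\,dt,\qquad z\in\HH .
\]
Its real part $P\ell$ is the Poisson integral of $\ell$. By a \emph{damping function} we mean a function
\[
\theta(z)=e^{-\mathcal S\ell(z)}\prod_j\frac{z-\zeta_j}{z+\bar\zeta_j},
\]
where $\ell$ is moreover smooth with compact support, and $(\zeta_j)$ is a finite, possibly empty, family in $\HH$ that is invariant under conjugation. Its \emph{mass} is $\lambda=\pi^{-1}\int\ell+2\sum_j\re\zeta_j$.

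We have $|\theta|\le1$ and $\theta(\bar z)=\overline{\theta(z)}$. The function $t\mapsto\theta(it)$ is smooth, has bounded derivatives, and is bounded away from zero. Expanding at infinity, we get for large $|z|$
\begin{equation}\label{eq: h}
\theta=e^{-h},\qquad h(z)=\lambda z^{-1}+\lambda_3z^{-3}+\lambda_5z^{-5}+\cdots,
\end{equation}
with real coefficients. We prove Lemma \ref{lem: kappa} together with the following.

\begin{lemma}\label{lem: obstacle}
\begin{enumerate}
\item For all $s\in\HH$, $w(1/s)\ge w(1/\re s)$.
\item For every $\eta>0$, there are an integer $N_0\geq1$ and a damping function $\theta$ of mass at most $N_0(\kappa+\eta)$ such that $-\log|\theta|\ge N_0q$ on $\HH$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemmas \ref{lem: kappa} and \ref{lem: obstacle}}

By conformal invariance, $\tilde w(s)=w(1/s)$ is the least superharmonic majorant of $\tilde q(s)=\frac12(1-|s|^{-2})_+$. Hence $\tilde w(s)=\sup_\tau\E_s\tilde q(W_\tau)$, where $W$ is a planar Brownian motion killed on leaving $\HH$, $\tau$ ranges over stopping times, and the reward is zero after killing \cite[Chapter 10]{Oksendal}.

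Start $W$ at $a>0$ and fix $b\neq0$. Let $W'$ be the mirror image of $W$ in the line $\operatorname{Im}s=b/2$ until $W$ hits that line, and let $W'=W$ afterwards. Then $W'$ is a Brownian motion from $a+ib$ with the same lifetime, and $|W'|\ge|W|$. Since $\tilde w(W')$ is a supermartingale, $\tilde w(a+ib)\ge\E\tilde q(W'_\tau)\ge\E\tilde q(W_\tau)$. This proves the first claim of Lemma \ref{lem: obstacle}.

For the moment define $\kappa=\liminf aw(a)$. The non-negative harmonic function $\frac12\log|1+1/z|$ majorizes $q$, because $|1+1/z|^2\ge1+|z|^{-2}$ and $y+\frac12\log(1+1/y)\ge1$ for $y>0$. The last expression is smallest at $y=(\sqrt3-1)/2$, where it exceeds $1.02$. Thus $\kappa\le1/2$.

Let $\ell_0(t)=\frac12(1-t^2)_+$, so that $aP\ell_0(a)\to2/(3\pi)$. By the minimum principle, the superharmonic function $w-P\ell_0$ is non-negative. It is also bounded, so its Riesz--Herglotz representation \cite{AG} is
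\[
w(z)-P\ell_0(z)=\int_{\overline\HH}\Gamma(z,\zeta)\,\nu(d\zeta),\qquad
\Gamma(z,\zeta)=\frac1{2\re\zeta}\log\Big|\frac{z+\bar\zeta}{z-\zeta}\Big| .
\]
Here $\Gamma(z,it)=\re\{1/(z-it)\}$ by continuity, and $\nu$ is a positive measure invariant under conjugation. Since $a\Gamma(a,\zeta)\to1$, Fatou's lemma gives $\nu(\overline\HH)\le\kappa-2/(3\pi)$. Moreover $\nu\ne0$, because
\[
P\ell_0(1/2)=\pi^{-1}\big(\tfrac54\arctan2-\tfrac12\big)<0.29<q(1/2).
\]
Hence $\kappa>2/(3\pi)$.

Choose an even, smooth, compactly supported $\ell\ge\ell_0$ with $\ell>\ell_0$ on $[-1,1]$ and $\int(\ell-\ell_0)\le\eta$. The set $Z=\{z\in\overline\HH:|z|\le1,\ P\ell(z)\le q(z)\}$ is a compact subset of $\HH$, and
\begin{equation}\label{eq: strict}
P\ell(z)+\int\Gamma(z,\zeta)\nu(d\zeta)>q(z)\qquad\text{on }Z .
\end{equation}
Approximate $\nu$ weakly by finitely supported, conjugation-invariant measures $\nu_k$ on $\HH$ for which all the numbers $\nu_k(\{\zeta\})/(2\re\zeta)$ are rational. Truncating $\Gamma$ shows that $\liminf\int\Gamma(z_k,\cdot)d\nu_k\ge\int\Gamma(z,\cdot)d\nu$ whenever $z_k\to z$ in $Z$. By compactness, \eqref{eq: strict} holds with $\nu_k$ in place of $\nu$ for large $k$.

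Fix a large $k$ and let $N_0$ be a common denominator of these rational numbers. Then $N_0(P\ell+\int\Gamma d\nu_k)=-\log|\theta|$ for a damping function $\theta$ of mass at most $N_0(\kappa+\eta)$. This function majorizes $N_0q$ on $Z$ by \eqref{eq: strict}, and outside $Z$ by the definition of $Z$. This proves the second claim. Finally $w\le-N_0^{-1}\log|\theta|$, so $\limsup aw(a)\le\kappa+\eta$ by \eqref{eq: h}, and the limit exists. \fin

\section{Proofs for Sections \ref{sec: estim}, \ref{sec: test} and \ref{sec: smooth}}\label{sec: proofmain}

We write $c=c_n$, take $\Omega$ as in Theorem \ref{theo: seen}, and put $\Delta=F_1-F_2$. In each proof, $n\to\infty$ first and then $\eta\to0$.

We use three classical facts. The first two are due to Beurling and to Krein and Sz.-Nagy, see \cite{Vaaler}. The third is the Bohr--Favard inequality, see \cite{Hormander}.
\begin{enumerate}
\item[(E1)] There is $g_0$ of type $1$ with $0\le g_0(y)-\sgn y\le C/(1+y^2)$ and $\int(g_0-\sgn)=2\pi$.
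\item[(E2)] There is a real $g_1$ of type $1$ with $|g_1(y)-\sgn y|\le C/(1+y^2)$ and $\int|g_1-\sgn|=\pi$.
\item[(E3)] If $g$ is bounded and its spectrum avoids $(-T,T)$, then $\|g\|_\infty\le K_sT^{-s}\|g^{(s)}\|_\infty$. For $T=1$, equality holds for the mean-zero periodic function whose $s$th derivative is $\sgn\sin y$.
\end{enumerate}
We also need two lemmas, which are proved at the end of this section.

\begin{lemma}\label{lem: extremal}
Let $\eta>0$. There is an even real $g_2$ of type $1$ such that $E(y)=|y|-g_2(y)$ is rapidly decreasing and $\|E\|_\infty\le\beta_*+\eta$. Moreover, each of the following conditions is satisfied by some $u_0\in\mathcal U$:
\begin{enumerate}
\item[(a)] $\|u_0'\|_1=2$ and $\int_{-\infty}^0u_0\ge\beta_*-\eta$;
\item[(b)] $\|u_0'\|_1=2$ and $\|u_0\|_1\ge\pi-\eta$;
\item[(c)] $u_0\ge-1$ and $\int_{-\eta}^\eta(1+u_0)\ge2\pi-\eta$;
\item[(d)] $\|u_0^{(s)}\|_\infty\le1$ and $u_0(0)\ge K_s-\eta$.
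\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem: inversion}
For every error distribution, the following bounds hold uniformly over close pairs.
\begin{enumerate}
\item If one of $F_1,F_2$ is in $\mathcal B_A$ and one, possibly the same, is in $\mathcal C$, then $\|\Delta\|_\infty\le(\pi+o(1))\sqrt{A/c}$.
\item If both are in $\mathcal C_A$, then $\|\Delta\|_\infty\le(\beta_*+o(1))\sqrt{A/c}$.
\item If both are in $\mathcal C_A$, and $F_2$ is fixed with a Lipschitz density near $x>0$, then $\Delta(x)=O(1/c)$.
\item If one is in $\mathcal B_A$, then $\|\Delta\|_\infty\le C\{R^{-1}+R^2\epsilon_n/\underline\varphi(R)\}$ for all $R\ge1$.
\end{enumerate}
\end{lemma}

Let $\mathcal A_n=\{F'\in\mathcal P:D_n(F')<\epsilon_n\}$. Any two of its elements are close. By \eqref{eq: markov}, it contains the true $F$ except with a probability that is smaller than any power of $1/L$. Our estimators are uniformly bounded, and are set to zero when they are undefined. We may therefore assume $F\in\mathcal A_n$ when proving upper bounds.

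For lower bounds we use the two-point inequality. If two parameters are at distance $\delta$ and the laws of the sample are at total variation distance $o(1)$, then the minimax risk is at least $(1-o(1))\delta/2$.

\subsection{Proof of Theorem \ref{theo: universal} and Corollary \ref{cor: band}}

If $F\in\mathcal A_n\cap\mathcal C_A$, then $D_n(\tilde F_n)\le\epsilon_n+1/n$, so $\tilde F_n$ and $F$ are close. The theorem follows from the first claim of Lemma \ref{lem: inversion}. The corollary follows from \eqref{eq: markov} and from the second and third claims, since the set defining the band is contained in $\mathcal A_n$ for large $n$. \fin

\subsection{Proof of Theorem \ref{theo: exact}}\label{sec: proofexact}

\emph{Upper bounds.} The average of the two envelopes of $\mathcal A_n\cap\mathcal C_A$ is within half the sup-norm diameter of this set from $F$. The second claim of Lemma \ref{lem: inversion} then gives the first bound.

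Write a density of bounded variation on $\R^+$ as $f(x)=\mu((x,\infty))$, with $\mu$ a signed measure on $(0,\infty)$. For $F\in\mathcal C_A$, $\mu$ is positive, has mass at most $A$ and has first moment $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: J}
J(F):=\int\sqrt y\,|\mu|(dy)\le\sqrt A\qquad\text{for } F\in\mathcal C_A .
\end{equation}
Let $\Psi$ be as in Theorem \ref{theo: seen}. It equals its convolution with a Schwartz kernel of width $1/\Omega$, so its first two derivatives are bounded by $C\Omega^2B/(1+r^2)$. The function $\Psi'(r)/(2r)$ is even, of type $\Omega$, and obeys a bound of the same form. Hence, for close pairs with densities of bounded variation,
\begin{equation}\label{eq: mu}
\Big|\int\{\Psi(0)-\Psi(\sqrt y)\}\,d(\mu_1-\mu_2)(y)\Big|
=\Big|\int\frac{\Psi'(\sqrt x)}{2\sqrt x}\,d\Delta(x)\Big|\le C\Omega^2Be^{-\eta\sqrt c/5}.
\end{equation}

For $0<v\le\sqrt M$, let $\Psi_v(r)=\frac12\{g_1(\Omega(v-r))+g_1(\Omega(v+r))\}$ and $\mathcal E_v(r)=\mathds 1_{\{|r|\le v\}}-\Psi_v(r)$. Define
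\[
(Tf)(v^2)=\int\{\Psi_v(0)-\Psi_v(\sqrt y)\}\,\mu(dy).
\]
Then $(f-Tf)(v^2)=\int\{\mathcal E_v(0)-\mathcal E_v(\sqrt y)\}\mu(dy)$. For $r\ge0$, we use (E2) and the bound $|v|\le r+\min(|v-r|,\sqrt M)$ to get
\[
\int_0^{\sqrt M}|\mathcal E_v(r)|\,2v\,dv\le\int_{-\sqrt M}^{\sqrt M}|g_1-\sgn|(\Omega(v-r))\,|v|\,dv\le\frac{\pi r}\Omega+\frac{C\log\Omega}{\Omega^2}.
\]
By \eqref{eq: J}, $\int_0^M|f-Tf|\le(\pi+o(1))\sqrt A/\Omega$. We estimate $f$ by $Tf_1$, where $f_1$ is the density of any element of $\mathcal A_n\cap\mathcal C_A$. By \eqref{eq: mu}, $Tf_1-Tf=o(1/\Omega)$ uniformly on $[0,M]$. This gives the second bound.

\emph{Lower bounds.} Take $u_0$ as in (a) or (b) of Lemma \ref{lem: extremal}. Apply Theorem \ref{theo: hidden} with $x_0=1/A$, so that $\omega=\sqrt{Ac}$. Put $A'=(1-\eta)A$ and $f_*(x)=\frac A2(1+Ax/2)^{-2}$, which is a probability density on $\R^+$. Define on $\R^+$
\[
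f_{0n}(x)=b_nf_*(x)+A'\int_x^\infty(u_n')_+,\qquad f_{1n}(x)=b_nf_*(x)+A'\int_x^\infty(u_n')_-,
\]
where $b_n$ is chosen so that $\int f_{0n}=1$. Then $f_{1n}-f_{0n}=A'u_n$, so $\int f_{1n}=1$ too.

We have $\int(u_n')_\pm\to1$ and $\int x(u_n')_\pm(x)dx\to1/A$. Hence $b_n\to\eta$ and $f_{in}(0)\to(1-\eta/2)A$. Both densities are non-increasing, so $F_{0n},F_{1n}\in\mathcal C_A$ for large $n$. Finally,
\[
(F_{1n}-F_{0n})(x_0)=\frac{A'}\omega\Big(\int_{-\infty}^0u_0+o(1)\Big),\qquad
\int_0^M|f_{1n}-f_{0n}|=\frac{A'}\omega\big(\|u_0\|_1+o(1)\big),
\]
and $A'/\omega=(1-\eta)\sqrt{A/c}$. The two-point inequality completes the proof. \fin

\subsection{Proof of Theorem \ref{theo: rates}}

For $\alpha<\infty$, apply the fourth claim of Lemma \ref{lem: inversion} with $R$ a small multiple of $L^{1/\alpha}$, so that $\underline\varphi(R)\ge n^{-1/4}$. This gives the rate $L^{-1/\alpha}$ for any element of $\mathcal A_n$ when $F\in\mathcal B_A$, and for $\tilde F_n$ when $F\in\mathcal C_A$. For $\alpha=\infty$ that bound is trivial. The upper bound on $\mathcal C_A$ for $\alpha>1$ is Theorem \ref{theo: universal}.

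The lower bound on $\mathcal C_A$ follows from the pair built in Section \ref{sec: proofexact}, now with case (b) of Theorem \ref{theo: hidden}.

For the lower bound on $\mathcal B_A$, take $u_0$ as in (a) of Lemma \ref{lem: extremal}. Let $f_0$ be a centered Cauchy density with maximum $A/3$, and $f_1(x)=f_0(x)+bu_0(\omega x)$. Here $b>0$ is so small that $|f_1-f_0|\le f_0$ for all $\omega\ge1$. The two distribution functions differ at $0$ by a constant multiple of $1/\omega$.

Put $p=3+2/\rho$, and choose $\omega=CL^{1/\alpha}$ so that $|\varphi_\varepsilon(t)|\le n^{-p}$ for $|t|\ge\omega$. Then $v=(f_1-f_0)\star P_\varepsilon$ satisfies $\|v\|_\infty\le Cn^{-p}$, and
\begin{equation}\label{eq: tv}
\|v\|_1\le2n^{2/\rho}\|v\|_\infty+n^{-2}\int|y|^\rho|v(y)|dy=O(n^{-2}).
\end{equation}
Shift both laws to the right by $n^2$ and condition them on $\R^+$. Conditioning changes them by $O(n^{-2})$ in total variation and puts them in $\mathcal B_A$. The two-point inequality applies. \fin

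\subsection{Proof of Theorem \ref{theo: unknown}}

Call $(F',\sigma')\in\mathcal C_A\times[\sigma_-,\sigma_+]$ \emph{admissible} if $D_n(F')<\epsilon_n$ when $D_n$ is computed with $\sigma'$. Let $F_n$ be the average of the two envelopes of the admissible $F'$. We may assume that the true pair is admissible. In view of the lower bound in Theorem \ref{theo: exact}, it suffices to bound the diameter of the set of admissible $F'$ by $(\beta_*+o(1))\sqrt{A/c}$.

Take two admissible pairs $(F_1,\sigma_1)$ and $(F_2,\sigma_2)$ with $\tau^2=\sigma_2^2-\sigma_1^2\ge0$. Let $G_1,G_2$ be the corresponding laws of $Y$, and let $F_3=F_2\star N(0,\tau^2)$. The distance $d$ decreases with $\sigma$, so $d(G_1,G_2)\le2\epsilon_n$ when it is computed with $\sigma_2$. By \eqref{eq: pointwise} below, for $z\in\HH$ with $|z|\le C\sqrt L$,
\begin{equation}\label{eq: F3}
|\mathcal L(F_1-F_3)(z)|\le n^{-1/2+o(1)}\,\frac{\exp\{\sigma_1^2|z|^2/2+\tau^2(\re z)^2\}}{\min(1,\re z)}.
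\end{equation}

\emph{Case 1: $\tau>1/L$ for some two admissible pairs.} Following \cite{CDRV}, put $p(x)=\mathsf T_k(2e^{-x/\sqrt L}-1)$, where $\mathsf T_k$ is the Chebyshev polynomial of degree $k=\lfloor bL\rfloor$. This is a combination of the functions $e^{-jx/\sqrt L}$, $0\le j\le k$, whose coefficients have absolute sum $\mathsf T_k(3)\le6^k$. For a small fixed $b>0$, \eqref{eq: F3} gives $\int p\,d(F_3-F_1)\to0$.

We have $|p|\le1$ on $\R^+$ and $p\ge1$ on $(-\infty,0]$. Also $p(x)\ge\frac12\exp(kL^{-3/4})$ for $x\le-1/L$, because $\mathsf T_k(1+2y)\ge\frac12e^{k\sqrt y}$ on $[0,1]$. Hence $F_3(-1/L)\le6\exp(-kL^{-3/4})$. On the other hand, $F_3(-1/L)\ge\Phi(-2)F_2(1/L)$, where $\Phi$ is the standard normal distribution function. By concavity, $F_2(1)\le LF_2(1/L)=O(1/L)$.

Every $F'\in\mathcal C_A$ satisfies $|F'(x+y)-F'(x)|\le(1+|y|)F'(1)$. So for each admissible pair, with $G'$ the law of $Y$,
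\[
\|G'-F'\|_\infty\le CF'(1)\qquad\text{and}\qquad \Phi(-1/\sigma_-)F'(1)\le G'(0).
\]
The first bound gives $G_2(0)=O(1/L)$. Every $G'$ is within $\epsilon_n$ of $\mathbb G_n$, so $G'(0)=O(1/L)$ for all admissible pairs. The two bounds then give $\|F'-\mathbb G_n\|_\infty=O(1/L)$ for all of them. The diameter is therefore $o(c^{-1/2})$.

\emph{Case 2: $\tau\le1/L$ for all admissible pairs.} Then all admissible $\sigma'$ equal $\sigma+O(L^{-2})$. Put $\xi=L^{-1/4}$ and $\bar F_1=F_1(\cdot-\xi)$. Let $\bar F_2$ be the convolution of $F_2$ with the law $N(\xi,\tau^2)$ conditioned on $[0,2\xi]$. Both are in $\mathcal P$.

Since $\xi\geq L^{3/4}\tau$, the conditioning changes the Laplace transform by less than $1/n$ for $z\in\HH$ with $|z|\le C\sqrt L$. By \eqref{eq: F3}, the pair $(\bar F_1,\bar F_2)$ satisfies \eqref{eq: gaussU} below. This is all that the proof of Theorem \ref{theo: seen} uses under {\bf G}, so \eqref{eq: mu} and \eqref{eq: bernstein} apply to this pair.

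Each $\bar F_i$ is a mixture of shifts of $F_i$ by at most $2\xi$. Its density therefore has variation at most $2A$, and $J(\bar F_i)\le\sqrt A+2A\sqrt{2\xi}$. Moreover, $\|\bar F_2-F_2(\cdot-\xi)\|_\infty\le A/L$. So \eqref{eq: bernstein} gives $|F_1-F_2|\le(\beta_*+o(1))\sqrt{A/c}$ on $[0,c^2-1]$. For larger $x$, the bound $f_i(x)\le1/x$ gives $|F_i(x)-G_i(x)|\le C/x$, and $\|G_1-G_2\|_\infty\le2\epsilon_n$. \fin

\subsection{Proof of Theorem \ref{theo: test}}

Suppose that $F\in\mathcal A_n$ and that the test accepts. For large $n$, $F$ is then close to some $F'$ in the null hypothesis. Since $F'+\|F-F'\|_\infty$ is a concave majorant of $F$, we have $\|\mathcal MF-F\|_\infty\le2\|F-F'\|_\infty$. The first claim of Lemma \ref{lem: inversion} proves the first part.

For the second part, take $u_0$ as in (c) of Lemma \ref{lem: extremal}, and apply Theorem \ref{theo: hidden} with $x_0=(1-\eta)/A$. With $A'$ and $f_*$ as in Section \ref{sec: proofexact}, let
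\[
f_0=\eta f_*+A'\mathds 1_{[0,1/A]},\qquad f_{1n}=f_0+A'u_n .
\]
Then $F_0\in\mathcal C_A$. For large $n$ we have $f_{1n}\ge0$, because $u_0\ge-1$ and $u_n=o(f_*)$ uniformly on $[1/A,\infty)$.

Put $x_\pm=x_0\pm\eta/\omega$. By concavity,
\[
\mathcal MF_{1n}(x_-)\ge\frac{x_-}{x_+}F_{1n}(x_+)\ge F_{1n}(x_+)-\frac{2\eta}{\omega x_0}.
\]
Hence
\[
\omega\|\mathcal MF_{1n}-F_{1n}\|_\infty\ge A'(2\pi-\eta)-2\eta/x_0-o(1).
\]
For $\eta$ small and $n$ large, this gives $F_{1n}\in\mathcal P_n(b)$. By Theorem \ref{theo: hidden}, the rejection probabilities under $F_0$ and $F_{1n}$ differ by $o(1)$. \fin

\subsection{Proof of Theorem \ref{theo: smooth}}

The elements of $\mathcal W_{s,Q}$ have integral one. By interpolation, their derivatives of order $0,\dots,s$ are uniformly bounded. We estimate $f(x_0)$ by the midpoint of its possible values among the elements of $\mathcal W_{s,Q}$ whose distribution function is in $\mathcal A_n$.

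Let $f_1,f_2$ be two such densities, $v=\sqrt{x_0}$ and $\eta<\min(v,1/2)$. Take a smooth $\chi$ supported in $[v-\eta,v+\eta]$ with $0\le\chi\le1$ and $\chi=1$ near $v$. Put $g(r)=2r\chi(r)(f_1-f_2)(r^2)$, so that
\[
\widehat g(u)=\int\chi(\sqrt x)e^{-iu\sqrt x}d\Delta(x).
\]
Cut $\widehat\chi$ off smoothly at the frequency $\eta\Omega$. This gives $\chi_1$ of type $\eta\Omega$ with $|\chi_1(r)|\le C/(1+r^2)$ and $\|\chi-\chi_1\|_\infty=O(\Omega^{-p})$ for every $p$. Theorem \ref{theo: seen}, applied to $\chi_1(r)e^{-iur}+\chi_1(-r)e^{iur}$, shows that $\widehat g=O(\Omega^{-p})$ uniformly on $|u|\le(1-\eta)\Omega$.

We can therefore remove the frequencies $|u|\le(1-2\eta)\Omega$ from $g$ at a uniform cost $O(\Omega^{-p})$ in $g$ and $g^{(s)}$. By (E3),
\[
\|g\|_\infty\le K_s\{(1-2\eta)\Omega\}^{-s}\big(\|g^{(s)}\|_\infty+o(1)\big).
\]
This holds around every $v>0$. So $f_1-f_2\to0$ locally uniformly on $(0,\infty)$, and by interpolation the same is true of its derivatives of order less than $s$. Consequently $\|g^{(s)}\|_\infty\le2Q(2v+2\eta)^{s+1}+o(1)$. Evaluating $g$ at $v$ and letting $\eta\to0$, we get $|f_1-f_2|(x_0)\le(2K_sQ+o(1))(x_0/c)^{s/2}$. This proves the upper bound.

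For the lower bound, let $f_0(x)=b(1+bx)^{-2}$, with $b$ so small that $|f_0^{(s)}|\le\eta Q$. Apply Theorem \ref{theo: hidden} with $u_0$ as in (d) of Lemma \ref{lem: extremal}. For large $n$, the two densities $f_0\pm(1-2\eta)Q\omega^{-s}u_n$ are in $\mathcal W_{s,Q}$. Under each of them, the law of the sample is at total variation distance $o(1)$ from its law under $f_0$. The two-point inequality completes the proof. \fin

\subsection{Proof of Lemma \ref{lem: extremal}}

Let $\mathcal V$ be the space of real Schwartz functions with spectrum in $[-1,1]$. Fix $\phi\in\mathcal V$ with $0\le\phi\le1=\phi(0)$, and an even probability density $V\in\mathcal V$. The function $e=|\cdot|-|\cdot|\star V$ is continuous and rapidly decreasing, and $|\cdot|\star V$ is of type $1$. By the Hahn--Banach theorem in $C_0(\R)$,
\[
b:=\inf_{g\in\mathcal V}\|e-g\|_\infty=\sup\Big\{\int e\,d\nu:\ |\nu|(\R)\le1,\ \widehat\nu=0\text{ on }[-1,1]\Big\}.
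\]
Clearly $b\ge\beta_*$.

Given such a $\nu$, rescale it so that its transform vanishes on $[-1-2\delta,1+2\delta]$. Then multiply it by $\phi(\delta\,\cdot)$ and convolve it with $\delta^{-1}V(\cdot/\delta)$. The result is an element of $\mathcal U$ with $L^1$-norm at most $1$, and its integral against $e$ tends to $\int e\,d\nu$ as $\delta\to0$. Elements of $\mathcal U$ annihilate the functions of type $1$ with polynomial growth. Hence
\[
b=\sup\Big\{\int|y|\nu(y)dy:\ \nu\in\mathcal U,\ \|\nu\|_1=1\Big\}\le\beta_* ,
\]
and so $b=\beta_*$. The infimum provides $g_2$, after symmetrization. The supremum provides (a) with $u_0'=2\nu$, since $\int|y|u_0'(y)dy=2\int_{-\infty}^0u_0$.

For the other conditions, start from a $2\pi$-periodic function or measure with mean zero. Take $\sgn\sin y$ for (b), $2\pi\sum_k\delta_{2\pi k}-1$ for (c), and for (d) the extremal function of (E3), shifted so that its maximum is at $0$. Let $p_j$ be its Fej\'er mean of order $j$. Then $u_0(y)=p_j((1+2\delta)y)\phi(\delta y)$ belongs to $\mathcal U$. Take $j$ large and then $\delta$ small, and normalize in cases (b) and (d). In case (b), the ratio of the $L^1$-norm of $\sgn\sin y$ to its variation over a period is $\pi/2$, which gives the stated value. \fin

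\subsection{Proof of Lemma \ref{lem: inversion}}

\emph{Large values of $x$.} Fix $T>0$ such that $\varphi_\varepsilon$ has no zero on $[-2T,2T]$. By Wiener's lemma, a Schwartz function $V$ with spectrum in $[-T,T]$ can be written $k\star P_\varepsilon$ with $k\in L^1$. Therefore
\begin{equation}\label{eq: wiener}
\|\Delta\star V\|_\infty\le\|k\|_1\|G_{F_1}-G_{F_2}\|_\infty\le C\epsilon_n .
\end{equation}
Take for $V$ a probability density, and suppose that $F_2$, say, is concave. By monotonicity, \eqref{eq: wiener} implies
\[
F_2(x-2\sqrt x)-C(x^{-1/2}+\epsilon_n)\le F_1(x)\le F_2(x+2\sqrt x)+C(x^{-1/2}+\epsilon_n).
\]
Since $f_2(y)\le1/y$, we get $|\Delta|=O(1/c)$ on $[c^2,\infty)$. In the first two claims we may thus assume that $x=v^2$ with $0<v\le c$. The constants $B$ below are then bounded by a power of $c$, so the right-hand sides in Theorem \ref{theo: seen} and in \eqref{eq: mu} are $o(1/c)$.

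\emph{First claim.} By (E1), Selberg's functions
\[
\Psi_\pm(r)=\pm\tfrac12\big\{g_0(\pm\Omega(v-r))+g_0(\pm\Omega(v+r))\big\}
\]
satisfy $\Psi_-\le\mathds 1_{[-v,v]}\le\Psi_+$. By Theorem \ref{theo: seen}, for either value of $i$,
\[
|\Delta(x)|\le\max_\pm\int\big|\Psi_\pm(\sqrt y)-\mathds 1_{\{y\le x\}}\big|\,dF_i(y)+o(1/c).
\]
Suppose that under $F_i$ the variable $\sqrt X$ has a density bounded by $p$ on $[v-\eta,v+\eta]$. Then the integral is at most $\pi p/\Omega+C(\eta\Omega)^{-2}$. If $v\le A^{-1/2}$, we use the $F_i$ in $\mathcal B_A$, with $p=2A(v+\eta)$. Otherwise we use the concave one, with $p=2/(v-\eta)$. In both cases $p\le2\sqrt A+C\eta$, and the claim follows.

\emph{Second claim.} We have $(v^2-r^2)_+=\frac12\{(v+r)|r-v|+(v-r)|r+v|\}$. Replacing each absolute value $|y|$ by $g_2(\Omega y)/\Omega$ gives an even function $\Psi$ of type $\Omega$. The remainder is
\[
\mathcal E(r)=(v^2-r^2)_+-\Psi(r)=\frac1{2\Omega}\big\{(v+r)E(\Omega(r-v))+(v-r)E(\Omega(r+v))\big\}.
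\]
For $r\ge0$ we have $v+r\le2r+|r-v|$ and $|v-r|\le r+v$. Since $yE(y)$ is bounded, $|\mathcal E(r)|\le(\beta_*+\eta)r/\Omega+C/\Omega^2$. Moreover,
\[
F_i(x)=\int\{x-(x-y)_+\}\mu_i(dy)=\int\{\Psi(0)-\Psi(\sqrt y)+\mathcal E(0)-\mathcal E(\sqrt y)\}\mu_i(dy).
\]
By \eqref{eq: mu}, for densities of uniformly bounded variation,
\begin{equation}\label{eq: bernstein}
\sup_{x\le c^2}|\Delta(x)|\le\frac{\beta_*+\eta}\Omega\{J(F_1)+J(F_2)\}+O(1/c).
\end{equation}
The claim follows from \eqref{eq: J}.

\emph{Third claim.} For $v$ near $\sqrt x$ we have $\Psi_\pm(0)=1+O(\Omega^{-2})$, so \eqref{eq: mu} gives
\[
\int\{1-\Psi_\pm(\sqrt y)\}\,d(\mu_1-\mu_2)(y)=O(\Omega^{-2}).
\]
The measure $\mu_2$ has a bounded density near $x$. The argument of the first claim, applied to $\mu_1$ and $\mu_2$, thus gives $f_1-f_2=O(1/\Omega)$ uniformly near $x$. Hence both measures give mass $O(1/\Omega)$ to each interval of length $1/\Omega$ near $x$. Since $E$ is rapidly decreasing, $\int|\mathcal E(\sqrt y)|\mu_i(dy)=O(\Omega^{-2})$ when $v=\sqrt x$. The representation of $F_i(x)$ above gives the claim.

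\emph{Fourth claim.} Let $V_R$ be the Fej\'er density with spectrum $[-R,R]$. Esseen's smoothing inequality \cite[Section XVI.3]{Feller} gives $\|\Delta\|_\infty\le2\|\Delta\star V_R\|_\infty+24A/(\pi R)$. Apply \eqref{eq: wiener} with a function $V$ such that $\widehat V=1$ near $0$. Then $\|\Delta\star V_R\star V\|_\infty\le C\epsilon_n$. By Fourier inversion, the Cauchy--Schwarz inequality and \eqref{eq: d},
\[
\|\Delta\star V_R-\Delta\star V_R\star V\|_\infty\le C\int_{-R}^R|\mathcal L\Delta(it)|dt\le CR^2\epsilon_n/\underline\varphi(R).
\]
This completes the proof. \fin

\section{Proofs for Appendix \ref{sec: general}}\label{sec: proofgeneral}

\subsection{Proof of Theorem \ref{theo: seen}}

Let $c=c_n$, $\Delta=F_1-F_2$ and $U=\mathcal L\Delta$. The function $U$ is analytic and bounded by $2$ on $\HH$. Put $\delta=\exp(-\eta\sqrt c/4)$. We first show that, uniformly over close pairs,
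\begin{equation}\label{eq: circle}
|U(\delta+1/s)|\le\delta^{-1/2}\exp\{-(1-o(1))\sqrt c\}\qquad\text{whenever }\re s=c^{-1/2}.
\end{equation}

\emph{Proof of \eqref{eq: circle} for non-Gaussian noise.} Let $\ell=\frac12\log^+(n\underline\varphi^2)$ and $H=Ue^{\mathcal S\ell}$. The function $H$ is bounded and analytic on $\HH$, and $|H(it)|^2\le4+n|U(it)\varphi_\varepsilon(t)|^2$ almost everywhere. The Poisson kernel at $z$ is at most $C(1+|z|)^2/\re z$ times the Cauchy density. By \eqref{eq: d},
\[
|H(z)|^2\le C\,\frac{(1+|z|)^2}{\re z}\,(4+9n\epsilon_n^2).
\]
Since $c\ge L/C$, we have $n\epsilon_n^2=e^{o(\sqrt c)}$. So $|H(z)|\le\delta^{-1/2}e^{o(\sqrt c)}$ at $z=\delta+1/s$.

It remains to bound $P\ell(z)$ from below. Seen from $z$, the segment $[-iT,iT]$ subtends an angle with tangent $2T\re z/(|z|^2-T^2)$, and this angle is at least $\pi/2$ when $|z|\le T$. Its harmonic measure is therefore at least $\pi^{-1}\arctan(2Ty)$, where $y=\re(1/z)$. The function $\ell$ is non-increasing in $|t|$, so it is a mixture of indicators of intervals $[-T,T]$ with $T\le\infty$. Consequently
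\[
P\ell(z)\ge\Lambda(y):=\frac1\pi\int\frac{y\,\ell(t)}{1+4t^2y^2}\,dt .
\]
As a mixture of arctangents, $\Lambda$ is non-negative, non-decreasing and concave. By \eqref{eq: c}, $\Lambda(c^{-1/2})=\sqrt c$. The point $z=\delta+1/s$ lies in the disc with diameter $[0,\sqrt c+\delta]$, so $y\ge1/(\sqrt c+\delta)$ and $P\ell(z)\ge\sqrt c-1$. This proves \eqref{eq: circle}.

\emph{Proof of \eqref{eq: circle} under {\bf G}.} Suppose that $d(G_1,G_2)\le3\epsilon_n$, and put $H(\zeta)=e^{-\sigma^2\zeta^2/2}\mathcal L(G_1-G_2)(\zeta)$. Apart from the weight, the integrand in \eqref{eq: dG} is
\[
|H(\zeta)|^2e^{-\sigma^2|\zeta|^2}=\big|H(\zeta)e^{-\sigma^2\zeta\bar z}\big|^2e^{\sigma^2|z|^2-\sigma^2|\zeta-z|^2}.
\]
The first factor on the right is subharmonic in $\zeta$. The mean value inequality on the disc with center $z$ and radius $\min(1,\re z)$ gives
\begin{equation}\label{eq: pointwise}
|\mathcal L(G_1-G_2)(z)|\le C\epsilon_n(1+|z|^2)\,\frac{e^{\sigma^2(\re z)^2}}{\min(1,\re z)}.
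\end{equation}
For a close pair we have $H=U$, and so
\begin{equation}\label{eq: gaussU}
|U(z)|\le n^{-1/2+o(1)}\,\frac{e^{\sigma^2|z|^2/2}}{\min(1,\re z)}\qquad\text{for }z\in\HH,\ |z|\le2\sqrt L/\sigma .
\end{equation}
Here $\delta=n^{-o(1)}$. Hence there is $R$ with $R^2=(1-o(1))L\le L$ such that the non-negative superharmonic function $\zeta\mapsto-R^{-2}\log|U(\delta+R\zeta/\sigma)/2|$ majorizes $q$; the case $U\equiv0$ is trivial. This function then majorizes $w$. Since $\sqrt c/R\to\infty$, the first claim of Lemma \ref{lem: obstacle} and Lemma \ref{lem: kappa} give
\[
-\log|U(\delta+1/s)/2|\ge R^2w(\sigma\sqrt c/R)=(\kappa+o(1))\frac{R^3}{\sigma\sqrt c}=(1+o(1))\sqrt c .
\]
This proves \eqref{eq: circle}.

\emph{Inversion.} For $x\geq0$, the Laplace transform of $y\mapsto\sin(2\sqrt{xy})/\sqrt x$ is $\sqrt\pi s^{-3/2}e^{-x/s}$. It is integrable on vertical lines in $\HH$, uniformly in $x$. By Laplace inversion and Fubini's theorem, for $u\ge0$,
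\[
I(u):=\int\frac{\sin(u\sqrt x)}{\sqrt x}e^{-\delta x}d\Delta(x)
=\frac{\sqrt\pi}{2\pi i}\int_{\re s=c^{-1/2}}e^{u^2s/4}s^{-3/2}U(\delta+1/s)\,ds .
\]
For $u\le\Omega$ we have $|e^{u^2s/4}|\le e^{(1-\eta)\sqrt c}=\delta^4e^{\sqrt c}$. By \eqref{eq: circle}, $|I|\le\delta^3$ on $[0,\Omega]$ for large $n$. Also $|I''|\le2\sup_x\sqrt xe^{-\delta x}\le\delta^{-1/2}$. Taylor's formula with step $\delta^{7/4}$ now gives
\[
\Big|\int\cos(u\sqrt x)e^{-\delta x}d\Delta(x)\Big|=|I'(u)|\le3\delta^{5/4}\le\delta\qquad\text{for }0\le u\le\Omega .
\]
Finally, $\Psi(r)=\pi^{-1}\int_0^\Omega\widehat\Psi(u)\cos(ur)du$ with $|\widehat\Psi|\le\pi B$, and $|\Psi(\sqrt x)|(1-e^{-\delta x})\le B\delta$. Hence $|\int\Psi(\sqrt x)d\Delta(x)|\le(\Omega+2)B\delta$, which proves the theorem. \fin

\subsection{Proof of Theorem \ref{theo: hidden}}

We build a causal filter $\Theta$ that suppresses all the frequencies that the data can see. At a high frequency $t$, it only delays the signal, by about $c_n/t^2$ in case (a). This is less than $x_0$, so the desired profile can be produced from an input that is almost supported in $\R^+$.

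\emph{Step 1: the filter.} Choose $\tau_0>1$ such that the spectrum of $u_0$ lies in $\{|\tau|\ge\tau_0\}$. We take $\Theta(z)=\theta(z/R)^N$, where $\theta$ is a fixed damping function of mass $\lambda$ and $N$ is an integer. Let $\eta>0$ be small.

Under {\bf G} in case (a), we may assume $\sigma=1$ by scaling. Take $\theta$ and $N_0$ from Lemma \ref{lem: obstacle}, with $N=\lceil(1+2\eta)L/N_0\rceil$ and $R^2=NN_0$. Then $\lambda NR\le(\kappa+\eta)R^3$ and
\begin{equation}\label{eq: ThetaG}
|\Theta(z)|\le n^{-1/2-\eta}e^{|z|^2/2}\qquad\text{on }\overline\HH .
\end{equation}

Under {\bf H} in case (a), take $\theta=e^{-\mathcal S\ell}$ with $2\ell(t)\ge1+2\eta-(1-\eta)|t|^\alpha$ and $\int\ell\le\alpha/(\alpha+1)+C\eta$. Take $N=\lceil L\rceil$ and $R=(L/2)^{1/\alpha}/\sigma$. Then
\begin{equation}\label{eq: ThetaH}
|\Theta(it)|\le n^{-1/2-\eta}e^{(1-\eta)|\sigma t|^\alpha}\qquad\text{on }\R .
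\end{equation}

In case (b), put $p_0=3+2/\rho$. Take $\theta=e^{-\mathcal S\ell}$ with $\ell\ge1$ on $[-1,1]$, and $N=\lceil p_0L\rceil$. Take $R=CL^{1/\alpha}$ with $C$ so large that $|\varphi_\varepsilon(t)|\le n^{-p_0}$ for $|t|\ge R$. Then
\begin{equation}\label{eq: ThetaS}
|\Theta(it)\varphi_\varepsilon(t)|\le n^{-p_0}\qquad\text{on }\R .
\end{equation}

Choose $\eta$ small in case (a), using \eqref{eq: cG} or \eqref{eq: cH}, and $C_0$ large in case (b). For large $n$ we then have
\begin{equation}\label{eq: delay}
\lambda NR\le\tau_0x_0\omega^2 ,
\end{equation}
and $R/\omega$ is as small as we wish. In all cases $\omega=n^{o(1)}$. The $j$th derivative of $t\mapsto\Theta(it)$ is bounded by $CN^j|\Theta(it)|\le C\omega^{2j}|\Theta(it)|$.

\emph{Step 2: construction of $u_n$.} Call a sequence of functions \emph{tame} if each of its Schwartz seminorms is bounded by a power of $\omega$. Call it \emph{negligible} if each seminorm is $O(\omega^{-p})$ for all $p$. Let $m$ be as in {\bf H}, and $m=1$ otherwise.

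Put $u=u_0(\omega(\cdot-x_0))$, and define a real function $\psi$ by $\widehat\psi(t)=\widehat u(t)/\{(it)^m\Theta(it)\}$. On the spectrum of $u$, the expansion \eqref{eq: h} applies and $|\Theta|=1$. So $\psi$ is tame, and
\[
\psi(x)=\frac1{2\pi}\int e^{i\omega\phi_x(\tau)}\frac{\widehat u_0(\tau)}{(i\omega\tau)^m}\,d\tau,
\qquad \phi_x(\tau)=(x-x_0)\tau+\frac N{i\omega}h\Big(\frac{i\omega\tau}R\Big).
\]
The phase $\phi_x$ is real. Put $\xi=x_0(1-1/\tau_0)/3$. By \eqref{eq: h} and \eqref{eq: delay}, on the support of $\widehat u_0$,
\[
\phi_x'(\tau)=x-x_0+\frac{\lambda NR}{\omega^2\tau^2}\big\{1+O(R^2/\omega^2)\big\}\le x-2\xi .
\]
The higher derivatives of $\phi_x$ are bounded there, uniformly in $n$ and $x$. For $x\le\xi$ we have $|\phi_x'|\ge(1+|x|)/C$. Repeated integration by parts then shows that every derivative of $\psi$ is $O(\{\omega(1+|x|)\}^{-p})$ on $(-\infty,\xi]$, for every $p$.

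Let $\psi_+$ be the product of $\psi$ with a fixed smooth function that equals $0$ on $(-\infty,0]$ and $1$ on $[\xi,\infty)$. Then $\psi_+$ is tame and $\psi-\psi_+$ is negligible. Define $u_n$ by
\[
\widehat u_n(t)=(it)^m\,\Theta(it)\,\widehat\psi_+(t).
\]
It is a real Schwartz function with zero integral. The difference $u_n-u$ is negligible, by the bounds on the derivatives of $\Theta$. Since $\Theta$ is bounded and analytic on $\HH$, the Paley--Wiener theorem shows that $u_n$ is supported in $\R^+$. This proves the first property. Moreover, on $\overline\HH$,
\begin{equation}\label{eq: Un}
\Big|\int e^{-zx}u_n(x)dx\Big|=|\Theta(z)|\,\Big|\int e^{-zx}\psi_+^{(m)}(x)dx\Big|\le\frac{\omega^C|\Theta(z)|}{1+|z|^2}.
\end{equation}

\emph{Step 3: the two laws of the sample.} Let $v=u_n\star P_\varepsilon$. In case (b), \eqref{eq: ThetaS} and \eqref{eq: Un} give $\|v\|_\infty\le n^{-p_0+o(1)}$. As in \eqref{eq: tv}, $\|v\|_1=O(n^{-2})$, which proves the second property.

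In case (a), let $g$ be the convolution of $(1+x)^{-2}\mathds 1_{\{x\ge0\}}$ with $P_\varepsilon$. The $\chi^2$-divergence between the two laws of one observation is at most $C\int v^2/g$. It suffices to show that this integral is $o(1/n)$.

Under {\bf H}, the tail condition gives $g(y)\ge C^{-1}(1+y^2)^{-m}$ on $\R$. The function $t^m\varphi_\varepsilon(t)$ and its first $m$ weak derivatives on $\R$ are bounded by $C(1+|t|)^me^{-(1-\eta)|\sigma t|^\alpha}$. Plancherel's formula, \eqref{eq: ThetaH} and the tameness of $\psi_+$ give
\begin{equation}\label{eq: chi}
\int v(y)^2(1+y^2)^mdy\le C\sum_{j=0}^m\|\widehat v^{(j)}\|_2^2\le n^{-1-2\eta+o(1)} .
\end{equation}
This settles the case {\bf H}.

Under {\bf G}, the bound \eqref{eq: chi} holds with $m=1$, by \eqref{eq: ThetaG}. It controls the region $y\ge0$, where $g(y)\ge C^{-1}(1+y^2)^{-1}$. For $y<0$, we invert the two-sided Laplace transform of $v$ on the line $\re z=a=-y/2$. By \eqref{eq: ThetaG} and \eqref{eq: Un},
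\[
|v(y)|\le n^{-1/2-\eta+o(1)}e^{a^2+ay}=n^{-1/2-\eta+o(1)}e^{-y^2/4}.
\]
In that region $g(y)\ge C^{-1}e^{-y^2/2}/(1+|y|)$, so $\int_{-L}^0v^2/g\le n^{-1-2\eta+o(1)}$. Finally, $|u_n(x)|\le C(1+x)^{-2}$ gives $|v|\le Cg$. Hence $\int_{-\infty}^{-L}v^2/g\le C\,\PP(\varepsilon\le-L)=o(1/n)$. This completes the proof of Theorem \ref{theo: hidden}. \fin

\end{document}
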